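# Scattering of shallow dark-bright solitons on localized potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the outcome of a collision between a shallow dark-bright matter wave soliton and a barrier that acts on its bright component. Let $T$ and $R$ be the single particle transmission and reflection probabilities, and let $v$ be the soliton velocity in units of the speed of sound. We prove that the bright atoms divide in the proportions $T$ and $R$, whereas the dark component has transmission $T+vR$ and reflection $R$. The error bound does not grow with time. The excess $vR$ leaves as a separate pulse and breaks up into pure dark solitons, whose number and depths we obtain in closed form. The barrier may have any shape and height, and the velocity may take any subsonic value.

## I. Introduction

A soliton keeps its shape because nonlinearity compensates dispersion. An obstacle narrower than the soliton upsets this balance and may divide it. In two-component Bose-Einstein condensates one can study this process for a composite object, the dark-bright soliton, in which atoms of one species are bound in a density dip of the other [1,2].

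Hansen, Nygaard and Mølmer [3] showed that a bright soliton scatters on a strong barrier much like a single quantum particle. They noted that their linear description does not carry over to a dark-bright soliton whose bright component alone feels the barrier, and they treated that case numerically. They made three observations:

1. The dark component is transmitted more than the bright one.
2. Its transmission levels off as the bright reflection becomes complete.
3. Its two coefficients do not sum to one, which they attributed to sound emission.

Dark-bright solitons at impurities have also been studied by perturbation theory, simulations and variational methods [4–6]. Rigorous results exist for single-component problems. They include the splitting of fast bright solitons, followed for logarithmically long times by Holmer, Marzuola and Zworski [7], the sound emitted by a gray soliton in a slowly varying field [8], and the Korteweg-de Vries (KdV) limit [9,10]. To our knowledge, the products of a dark-bright splitting have not been calculated analytically. Here we derive them for shallow solitons from the full coupled equations, and we find formulas for all three effects.

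Sec. II gives the equations and their conservation laws, and Sec. III introduces the shallow soliton. In Sec. IV we state the results, analyze the collision and obtain the transmission and reflection coefficients. In Sec. V we identify the outgoing solitons. Conclusions follow in Sec. VI.

## II. Mean field theory of a two-component condensate

We use the model of Ref. [3], with equal repulsive couplings. The background density, healing length and speed of sound equal one. After removal of the background phase, the dark field $\psi$ and the bright field $\phi$ obey

$$
i\psi_t=-\tfrac12\psi_{xx}+q\psi,\qquad i\phi_t=H\phi+q\phi,\qquad q=|\psi|^2+|\phi|^2-1, \tag{1}
$$

where $H=-\frac12\partial_x^2+V$. The barrier $V\ge0$ is bounded and vanishes for $|x|>b$. Square barriers are included.

We write $\|\cdot\|$ for the $L^2$ norm and define

$$
\rho=|\psi|^2-1,\quad n=|\phi|^2,\quad Z=\psi_x/\psi=z+iu,\quad j=\operatorname{Im}\phi^*\phi_x .
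$$

Thus $q=\rho+n$ and $n_t+j_x=0$. The atom number $N_B=\int n$ and the energy

$$
E=\tfrac12\int\left(|\psi_x|^2+|\phi_x|^2+2Vn+q^2\right) \tag{2}
$$

are conserved. For our data, the usual contraction argument gives a unique solution with $\psi_x\in H^1$ and $\phi\in H^2$. It is global because the conserved quantities bound both fields pointwise. We shall have $E,N_B\to0$, so $\rho$ is uniformly small and $\psi$ never vanishes.

The hydrodynamic form of the dark equation is

$$
(\partial_t\pm\partial_x)(\rho\pm u)=-\partial_x\left[\rho u\pm\left(n+\tfrac12u^2-\tfrac12z^2-\tfrac12z_x\right)\right]. \tag{3}
$$

The momentum densities $\rho u$ and $j$ are driven by the forces $-\rho q_x$ and $-nq_x$, whose sum is a derivative. For $|x|>b$, the density $p=\rho u+j$ therefore satisfies

$$
p_t+\Pi_x=\tfrac14\Gamma_{xxx}, \tag{4}
$$

with

$$
\Pi=(\tfrac32+\rho)z^2+(\tfrac12+\rho)u^2+\tfrac12q^2+|\phi_x|^2,\qquad \Gamma=n+\rho-\ln(1+\rho).
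$$

This is the two-component version of an identity in Ref. [11]. The flux $\Pi$ is nonnegative.

## III. Shallow dark-bright solitons

For $V=0$, Eq. (1) has the solution [1]

$$
\psi_{\rm s}=i\sin\alpha+\cos\alpha\tanh[\kappa(x-vt)],\qquad
\phi_{\rm s}=\sqrt{\frac{N_B\kappa}{2}}\operatorname{sech}[\kappa(x-vt)]\,e^{ivx-i(v^2-\kappa^2)t/2}, \tag{5}
$$

where $\tan\alpha=v/\kappa$. The dip lacks $N_D=2\kappa/(v^2+\kappa^2)$ atoms, and $N_B=(1-v^2-\kappa^2)N_D$.

The shallow limit is $\kappa\to0$ with $v\in(0,1)$ and $V$ fixed. Then $N_B$, $N_D$ and $E$ are of order $\kappa$. We abbreviate

$$
\omega=\frac{v^2}{2},\qquad g=\frac{v^2}{1-v^2},\qquad \Lambda=|\ln\kappa|^{5/4},\qquad t_0=\Lambda/\kappa .
$$

At time $-t_0$ the overlap of the soliton with the barrier is *negligible*, by which we mean smaller than every power of $\kappa$. We study the solution of Eq. (1) that equals (5) at an arbitrary launch time $-t_{\rm in}\le-t_0$.

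Constants never depend on $\kappa$, $t$ or $t_{\rm in}$. The notation $f\lesssim\kappa^m$ means $|f|\le\kappa^{m-o(1)}$. For cutoffs we fix a nondecreasing $C^3$ function $\eta(y)$ that vanishes for $y\le1$, is less than one for $y<2$, and equals $1-(2-y)_+^{24}$ for $y\ge3/2$. It satisfies

$$
|\eta'|+|\eta'''|\le C(1-\eta)^{7/8}. \tag{6}
$$

## IV. Scattering on the barrier

### A. The outgoing state

Let $e_k$ solve $He_k=\frac12k^2e_k$, with $e_k=e^{ikx}+c_-(k)e^{-ikx}$ for $x<-b$ and $e_k=c_+(k)e^{ikx}$ for $x>b$. Put $c_\pm=c_\pm(v)$, $T=|c_+|^2$ and $R=|c_-|^2=1-T$. Define the pair of pulses

$$
\Sigma(x,t)=R\kappa^2\operatorname{sech}^2[\kappa v(|x|-t)].
$$

We prove the following three statements for $\kappa\to0$.

**(a) Transmission and reflection.** For every compactly supported $h\in C^2$, uniformly for all $t\ge t_{\rm in}$,

$$
\frac1{N_B}\int h(x/t)\,|\phi|^2dx=Th(v)+Rh(-v)+O(\kappa+t_{\rm in}/t), \tag{7}
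$$

$$
\frac1{N_D}\int h(x/t)\,(1-|\psi|^2)\,dx=Th(v)+Rh(-v)+vR\,[h(1)-h(-1)]+O(\kappa+t_{\rm in}/t). \tag{8}
$$

**(b) Shape of the fragments.** Let $A_\pm(Y,s)$ solve $iA_s=-\frac12A_{YY}-|A|^2A$ with $A_\pm(Y,0)=c_\pm\operatorname{sech}Y$. For each fixed $s>0$, at $t=s/\kappa^2$,

$$
\Big\|\phi-\frac{\kappa}{\sqrt g}\sum_\pm A_\pm\big(\kappa(x\mp vt),s\big)e^{i(\pm vx-\omega t)}\Big\|=o(\kappa^{1/2}),\qquad
\Big\|\rho+\frac{n}{1-v^2}+\operatorname{sgn}(x)\Sigma\Big\|=o(\kappa^{3/2}). \tag{9}
$$

**(c) Evolution of the pulses.** With $t=t_0+\tau/\kappa^3$, the function $\kappa^{-2}\rho(\pm(t+X/\kappa),t)$ converges in $L^2$, on bounded sets of $X\in\mathbb R$ and $\tau\ge0$, to the solution $Q_\pm$ of

$$
Q_\tau+\tfrac32QQ_X-\tfrac18Q_{XXX}=0,\qquad Q_\pm(X,0)=\mp R\operatorname{sech}^2(vX). \tag{10}
$$

Equation (8) describes three density dips, with velocities $v$, $-v$ and $1$, and one compression pulse with velocity $-1$. Counting the dips on each side gives, to leading order,

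$$
\boxed{\,T_B=T,\qquad R_B=R,\qquad T_D=T+vR,\qquad R_D=R.\,} \tag{11}
$$

Thus $T_D$ exceeds $T_B$ by $vR$, and it tends to $v$ as $R\to1$. Also $T_D+R_D=1+vR$, and the compression pulse carries away the surplus atoms. These are the three effects observed in Ref. [3].

### B. The collision

We first construct an approximate solution for $|t|\le t_0$. Let $l=0,-,+$ label the incident, reflected and transmitted waves, with $c_0=1$, $v_0=v$ and $v_\pm=\pm v$. Sums over $l$ include $l=0,-$ for $x<0$ and $l=+$ for $x>0$. The leading order waves are

$$
\varphi_l=\frac{\kappa c_l}{\sqrt g}\operatorname{sech}[\kappa(x-v_lt)]\,e^{i(v_lx-\omega t)} .
$$

Their density has a slowly varying part $\bar n=\sum_l|\varphi_l|^2$ and, on the left, fringes $\tilde n=2\operatorname{Re}\varphi_0\varphi_-^*$.

The acoustic equations $(\bar q-\bar n)_t+\bar u_x=0$ and $\bar u_t+\bar q_x=0$ are solved on each half-line by

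$$
\bar q=-g\bar n-\operatorname{sgn}(x)\Sigma,\qquad \bar u=-g\sum_l\frac{|\varphi_l|^2}{v_l}-\Sigma . \tag{12}
$$

This shows the origin of the pulses. Across $x=0$, the quantity $g\bar n$ drops by $2R\kappa^2\operatorname{sech}^2(\kappa vt)$, and $\Sigma$ is the outgoing sound that compensates for the drop. Since $T+R=1$, both $\bar q$ and $\bar u$ are continuous. Hence $\bar\theta=\int_{-\infty}^x\bar u$ satisfies $\bar\theta_t=-\bar q$.

To match the bright field at the barrier, we use the exact linear wave packet

$$
\phi_L=\sqrt{\frac{N_B}{8\kappa}}\int_{v/2}^{3v/2}\operatorname{sech}\frac{\pi(k-v)}{2\kappa}\;e_k(x)\,e^{-ik^2t/2-i[\kappa^2+(k-v)^2]t_0/2}\,dk .
$$

Outside the barrier, the plane waves in $e_k$ split it as $\sum_l\phi_l$.

Call a function an *envelope of order $m$* if its $k$th derivatives in $(x,t)$ are $\lesssim\kappa^{m+k}$ pointwise and $\lesssim\kappa^{m+k-1/2}$ in $L^2$. Expanding the integrand about $v$ shows that $\phi_l-\varphi_l$ is $e^{i(v_lx-\omega t)}$ times an envelope of order 2.

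The scattering data are analytic near the integration interval. Shifting the contour by $\pm i\kappa/2$ gives $|\phi_l|\le C\kappa e^{-\kappa|x-v_lt|/2}$, and $|\phi_L|\le C\kappa e^{-\kappa v|t|/2}$ on the barrier. The remainders are negligible in $L^2\cap L^\infty$, and first derivatives obey the same bounds. In particular, $\phi_L-\phi_{\rm s}$ is negligible in $H^1$ at $t=-t_0$.

Next we include the nonlinear phases. With $\beta=v^2/(1+v^2)$, solve

$$
(\partial_t+v_l\partial_x)\vartheta_l=-W_l,\qquad W_0=\bar q+\beta|\varphi_-|^2,\quad W_-=\bar q+\beta|\varphi_0|^2,\quad W_+=\bar q,
$$

subject to $\vartheta_0(x,-t_0)=0$ and $\vartheta_\pm(0,t)=\vartheta_0(0,t)$. Here the half-line formula for each $W_l$ is continued analytically to all $x$. The sources are traveling $\operatorname{sech}^2$ profiles, so integration along characteristics shows that the $k$th derivatives of $\vartheta_l$ are $\lesssim\kappa^{1+k}$.

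Choose a smooth function $\xi(x)$ equal to $0$ for $|x|\le b+1$ and to $x$ for $|x|\ge b+2$. Choose a smooth function $\zeta(x)$ equal to $1$ for $x\le-b-2$ and to $0$ for $x\ge-b-1$. With $G=(1-\frac14\partial_x^2)^{-1}$, set

$$
\begin{aligned}
\phi_a&=\sum_l\phi_l\,e^{i\vartheta_l(\xi(x),t)}-\frac{\beta\zeta}{4v^2}\left(\varphi_0^2\varphi_-^*+\varphi_-^2\varphi_0^*\right),\\
\theta_a&=G\bar\theta-\frac{\zeta\tilde n_t}{4v^2(1+v^2)},\qquad
\rho_a=-G\left(\partial_t\theta_a+|\phi_a|^2\right),\qquad
\psi_a=e^{\rho_a/2+i\theta_a}.
\end{aligned} \tag{13}
$$

For $|x|\le b+1$, the first line means $\phi_Le^{i\vartheta_0(0,t)}$. Let $q_a$ and $Z_a$ be the values of $q$ and $Z$ for these fields. We claim that the residuals

$$
\mathcal R_D=\psi_a^{-1}\left(i\partial_t+\tfrac12\partial_x^2-q_a\right)\psi_a,\qquad \mathcal R_B=(i\partial_t-H-q_a)\phi_a
$$

satisfy

$$
\mathcal R:=\|\mathcal R_D\|_{H^1}+\|\mathcal R_B\|_{H^1}\lesssim\kappa^3. \tag{14}
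$$

To see this, put $n_a=|\phi_a|^2-\zeta\tilde n$. For $|x|\ge b+2$, the difference $n_a-\bar n$ consists of envelopes of order 3 times static harmonics. For $|x|\le b+2$, it is $\lesssim\kappa^2$ and its time derivative is $\lesssim\kappa^3$. Therefore

$$
\|n_a-\bar n\|+\|\partial_xn_a\|\lesssim\kappa^2,\qquad \|\partial_t(n_a-\bar n)\|\lesssim\kappa^3 .
$$

Similarly, $\|(\partial_x^2+4v^2)(\zeta\tilde n)\|_{H^1}\lesssim\kappa^2$, and each time derivative gains a factor $\kappa$. To this accuracy $G$ acts on the fringes as $1/(1+v^2)$. Using $\|(1-G)f\|_{H^1}\le C\|f_x\|$, we obtain

$$
\|q_a-\bar q-\beta\zeta\tilde n\|_{H^1}\lesssim\kappa^2. \tag{15}
$$

The definition of $\rho_a$ gives exactly

$$
\mathcal R_D=\tfrac i2(\partial_t\rho_a+\partial_x^2\theta_a)+\tfrac12Z_a^2-(e^{\rho_a}-1-\rho_a).
$$

The last two terms are $\lesssim\kappa^{7/2}$ in $H^1$. In the first bracket the fringe terms cancel, and the acoustic equations reduce the slow terms to $G(G-1)\bar q_t$, both up to errors $\lesssim\kappa^3$. The remaining term is $\lesssim\kappa^{7/2}$.

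For $\mathcal R_B$, consider first $|x|\le b+2$. The linear equation holds exactly for $\phi_L$, and every other term is $\lesssim\kappa^3$ in $H^1$. Outside this interval, Eq. (15) lets us replace $q_a\phi_a$ by

$$
(\bar q+\beta\zeta\tilde n)\sum_l\varphi_l=\sum_lW_l\varphi_l+\beta\zeta\left(\varphi_0^2\varphi_-^*+\varphi_-^2\varphi_0^*\right).
$$

The phases $\vartheta_l$ cancel the sum on the right. The last term of $\phi_a$ cancels the third harmonics, on which $i\partial_t-H$ acts to leading order as $-4v^2$. These cancellations leave envelopes of order 4, which proves (14).

### C. Accuracy of the approximation

Write $\psi=\psi_a\Psi$ and $\phi=\phi_a+\chi$, and put

$$
r=|\Psi|^2-1,\qquad n_1=2\operatorname{Re}\phi_a^*\chi,\qquad \delta=\|\Psi_x\|+\|r\|+\|\chi\|_{H^1}.
$$

Since $q-q_a=e^{\rho_a}r+n_1+|\chi|^2$, Eq. (1) becomes

$$
i\Psi_t=-\tfrac12\Psi_{xx}-Z_a\Psi_x+(r+n_1)\Psi+\mathcal E_1,\qquad i\chi_t=H\chi+r\phi_a+\mathcal E_2 . \tag{16}
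$$

As long as $\delta\le\kappa^{3/2}$, we have $\|\mathcal E_{1,2}\|_{H^1}\le\kappa^{3/2-o(1)}\delta+C\mathcal R$.

A direct estimate allows errors to grow at a rate of order $\kappa$, which is too fast on an interval of length $\Lambda/\kappa$. We therefore measure them in frames that move with the packets. Let

$$
a(x,t)=\eta(\kappa|t|)\left[\eta\!\left(\frac{4x}{vt}\right)-\eta\!\left(-\frac{4x}{vt}\right)\right],\qquad \mu=\Lambda^{-1/3},
$$

and define

$$
\mathcal G=\int\left[\tfrac12e^{\rho_a}|\Psi_x|^2+\tfrac12r^2+rn_1+\tfrac12|\chi_x|^2+(V+\omega+\mu^2)|\chi|^2-va\operatorname{Im}\left(r\frac{\Psi_x}{\Psi}+\chi^*\chi_x\right)\right].
$$

Because $|va|\le v<1$ and $|\phi_a|\le C\kappa\ll\mu$, completing squares gives

$$
c\left(\|\Psi_x\|^2+\|r\|^2+\mu^2\|\chi\|_{H^1}^2\right)\le\mathcal G\le C\delta^2 .
$$

The weight $a$ vanishes near the barrier, and $|a_t|+|a_x|+|a_{xxx}|\le C\kappa/(1+\kappa|t|)$.

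To differentiate $\mathcal G$, first omit $Z_a$, $\mathcal E_{1,2}$ and the factor $e^{\rho_a}$. The terms without $\omega$, $\mu$ or $a$ then form the Hamiltonian of (16), whose derivative is $2\int r\operatorname{Re}\chi^*\partial_t\phi_a$. The derivative of $\|\chi\|^2$ is $2\int r\operatorname{Re}(-i\chi^*\phi_a)$. The forces in the momentum term combine as

$$
-r\,\partial_xn_1+2r\operatorname{Re}\phi_a^*\chi_x=-2r\operatorname{Re}\chi^*\partial_x\phi_a ,
$$

and its other contributions contain derivatives of $a$. Hence

$$
\dot{\mathcal G}=2\int r\operatorname{Re}\left[\chi^*(\partial_t+va\,\partial_x-i\omega-i\mu^2)\phi_a\right]+O\!\left(\frac{\kappa\delta^2}{1+\kappa|t|}\right).
$$

Now restore the omitted terms. We have

$$
\tfrac12\Psi_{xx}+Z_a\Psi_x=\tfrac12e^{-\rho_a}(e^{\rho_a}\Psi_x)_x+i(\partial_x\theta_a)\Psi_x .
$$

The first operator conserves the weighted kinetic energy, and the second is a transport term handled by one integration by parts. No derivative is lost. Since $\rho_a$, $\partial_t\rho_a$, $Z_a$ and $\partial_xZ_a$ are $\lesssim\kappa^2$, the restored terms contribute at most $\kappa^{3/2-o(1)}\delta^2+C\mathcal R\delta$.

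On wave $l$, the operator $\partial_t+va\partial_x-i\omega$ acts to leading order as $iv(av_l-v)$. For $\kappa|t|\ge2$ this factor vanishes unless $|x-v_lt|\ge v|t|/2$. Thus

$$
|(\partial_t+va\partial_x-i\omega)\phi_a|\le C\kappa e^{-c\kappa|t|}+\kappa^{2-o(1)} .
$$

Collecting terms, we find

$$
\dot{\mathcal G}\le C\kappa\left[\mu+\frac{\mu^{-2}}{1+\kappa|t|}\right]\mathcal G+\frac C\mu\,\mathcal R\sqrt{\mathcal G}. \tag{17}
$$

On $[-t_{\rm in},-t_0]$ we apply the same computation with $(\psi_a,\phi_a)=(\psi_{\rm s},\zeta\phi_{\rm s})$. The residual and the initial error are $O(e^{-\kappa v|t|})$, while the growth rate in (17) is $o(\kappa)$. The solution at $-t_0$ therefore differs negligibly from (5).

On $[-t_0,t_0]$ we use (13), starting from $\delta\lesssim\kappa^2$. The growth rate integrates to $O(\Lambda^{2/3}\ln\Lambda)=o(|\ln\kappa|)$. Equations (14) and (17) give $\delta\lesssim\kappa^2$ throughout, and by continuity this justifies the assumption $\delta\le\kappa^{3/2}$.

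Let $\mathcal D=\partial_x-iv\operatorname{sgn}(x)$ and $\varphi=\varphi_++\varphi_-$. We have shown that at $t=t_0$,

$$
\|\phi-\varphi\|\lesssim\kappa^{3/2},\qquad \|\mathcal D(\phi-\varphi)\|+\|q-\bar q\|+\|u-\bar u\|+\|z\|\lesssim\kappa^2. \tag{18}
$$

Put $N_\pm=\int_{\pm x>0}n$. The localization of $\phi_l$ and Plancherel's theorem also give, for any fixed $c>0$,

$$
\|\phi(t_0)\|_{L^2(||x|-vt_0|\ge ct_0)}\lesssim\kappa^2,\qquad N_\pm(t_0)=|c_\pm|^2N_B+O(\kappa^2). \tag{19}
$$

### D. Transmission and reflection at all later times

For $t\ge t_0$ we use almost monotone localized momenta, a method from the stability theory of soliton trains [11,12]. Define

$$
a_\pm=\eta(\pm x/\sqrt t),\qquad P_\pm=\pm\int a_\pm p,\qquad F=E+\omega N_B-v(P_++P_-),
$$

and from now on let $a=a_+-a_-$. Explicitly,

$$
2F=\int\left[|\phi_x-iva\phi|^2+v^2(1-a^2)n+2Vn+(1+\rho)(z^2+u^2)+q^2-2va(q-n)u\right]. \tag{20}
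$$

Let

$$
\Delta=\int\left[|\phi_x-iva\phi|^2+(1-a^2)n+z^2+u^2+q^2\right].
$$

Since $\big||\phi|_x\big|\le|\phi_x-iva\phi|$, we have $\sup n\le\sqrt{N_B\Delta}$ and $\int n^2\le N_B^{3/2}\sqrt\Delta$. It follows that $F\ge c\Delta-C\kappa^3$. Equations (18) and (19) give $F(t_0)\le C\kappa^3$.

The weights $a_\pm$ vanish on the barrier, so Eq. (4) yields

$$
\dot P_\pm=\int|\partial_xa_\pm|\left(\Pi-\frac{x}{2t}\,p\right)\mp\frac14\int\Gamma\,\partial_x^3a_\pm .
$$

In these integrals $|x|/2t\le t^{-1/2}$. Moreover, $t^{-1/2}|p|\le\Pi+Cn/t$ and $0\le\Gamma\le C(n+q^2)$. Using (6), Hölder's inequality and the energy bound $\Delta\le C\kappa$, we get

$$
\dot P_\pm\ge-Ct^{-3/2}\kappa^{1/8}\Delta^{7/8}.
$$

The factor $t^{-3/2}$ has integral $O(\kappa^{1/2})$ over $[t_0,\infty)$. The supremum $\Delta_*$ of $\Delta$ on any interval $[t_0,t]$ thus obeys $\Delta_*\le C\kappa^3+C\kappa^{5/8}\Delta_*^{7/8}$. Hence, for all $t\ge t_0$,

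$$
\Delta\le C\kappa^3,\qquad P_\pm(t)\ge P_\pm(t_0)-C\kappa^{13/4},\qquad F(t)\le F(t_0)+C\kappa^{13/4}. \tag{21}
$$

In particular $\|\mathcal D\phi\|+\|\rho\|\le C\kappa^{3/2}$ and $n\le C\kappa^2$. It follows that $\int|j-v\operatorname{sgn}(x)n|\le C\kappa^2$, and so $P_\pm=vN_\pm+O(\kappa^2)$. By (21), neither $N_+$ nor $N_-$ can fall by more than $C\kappa^2$. Their sum is fixed, so $N_\pm=|c_\pm|^2N_B+O(\kappa^2)$ for all $t\ge t_0$.

The continuity equation, together with $\int|j|\le C\kappa$ before $t_0$, gives

$$
\int\big||x|-vt\big|\,n\,dx\le C(\kappa^2t+\kappa t_{\rm in}). \tag{22}
$$

This proves (7).

For (8), multiply Eq. (3) at time $t'$ by $h([x\pm(t-t')]/t)$, and integrate over $x$ and over $-t_{\rm in}\le t'\le t$. The quadratic terms contribute $O(\kappa^3+\kappa t_{\rm in}/t)$. The $z_x$ term is bounded by $Ct^{-3/2}\int\|z\|\,dt'=O(\kappa^2+\kappa t_{\rm in}/t)$. Initially $\int(\rho\pm u)=-(1\pm v)N_D+O(\kappa^3)$. By (22), we may replace $n$ by point masses at $x=vt'$ and $x=-vt'$.

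With $T_v=T$ and $T_{-v}=R$, and up to $O(\kappa+t_{\rm in}/t)$, the result is

$$
\begin{aligned}
\frac1{N_D}\int h(x/t)(\rho\pm u)\,dx&=-(1\pm v)h(\pm1)\pm(1-v^2)\sum_{w\in\{v,-v\}}T_w\frac{h(w)-h(\pm1)}{w\mp1}\\
&=-\sum_{w\in\{v,-v\}}T_w(1\pm w)h(w)\mp2vR\,h(\pm1).
\end{aligned}
$$

Averaging over the two signs proves (8).

## V. Solitons produced by the collision

We first bound the number of bright atoms that run ahead of the packets. Let $\sigma=(1+v)/2$. For $t_1\ge t_0$, put $\Xi=\eta\big(4(|x|-vt)/[(1-v)t_1]\big)$. The continuity equation gives

$$
\frac{d}{dt}\|\Xi\phi\|\le\frac C{t_1}\|\mathcal D\phi\|_{L^2(\operatorname{supp}\Xi)} . \tag{23}
$$

At $t=t_1$ we have $\Xi=1$ for $|x|\ge\sigma t_1$. Integrating from $t_0$ to $t_1$ and using (19) and (21), we find

$$
\|\phi(t)\|_{H^1(|x|\ge\sigma t)}\le C\kappa^{3/2}\qquad\text{for all }t\ge t_0. \tag{24}
$$

Near the forward pulse we use the variables $X=\kappa(x-t)$ and $\tau=\kappa^3(t-t_0)$. A hat denotes division by $\kappa^2$, and we write $\phi=\kappa^2e^{ix}B$. Equation (3) becomes

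$$
\partial_\tau(\hat\rho+\hat u)=-\partial_X\left[\hat\rho\hat u+\tfrac12\hat u^2-\tfrac12\hat z^2+|B|^2-\frac{\partial_X^2\ln(1+\kappa^2\hat\rho)}{4\kappa^2}\right]. \tag{25}
$$

By (21) and (24), the hatted fields are bounded in $L^2(dX)$, and $B$ is bounded in $L^2_{\rm loc}$. The right side of (25) is therefore bounded in $H^{-3}_{\rm loc}$. By (18), $\hat\rho+\hat u\to-2R\operatorname{sech}^2(vX)$ locally at $\tau=0$. The backward pulse is treated by reflecting $x$, and its initial profile has the opposite sign.

### A. Dark-bright solitons

The proof of (b) is a subsonic limit of the kind known for the Zakharov equations [13]. On $\pm x>2\sqrt t$, write

$$
\phi=\kappa g^{-1/2}A^\kappa_\pm(Y,s)\,e^{i(\pm vx-\omega t)},\qquad Y=\kappa(x\mp vt),\qquad s=\kappa^2t .
$$

Then $i\partial_sA^\kappa_\pm=-\frac12\partial_Y^2A^\kappa_\pm+\hat qA^\kappa_\pm$. By (21), $A_\pm^\kappa$ is bounded in $H^1$ and $\hat q$ is bounded in $L^2$. Along a subsequence, $A_\pm^\kappa$ converges locally uniformly and the hatted fields converge weakly.

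In these variables, Eq. (3) tends to $\partial_Y(\hat u\mp v\hat\rho)=0$ and $\partial_Y(\hat q\mp v\hat u)=0$. Square integrability forces $\hat q=v^2\hat\rho$, that is, $\hat q=-g\hat n=-|A|^2$. The limit therefore solves the equation in (b), with initial data fixed by (18). Solutions bounded in $H^1$ are unique, so the limit is $A_\pm$. Since $T+R=1$, the two limits account for all of $N_B$ to leading order. This proves the first part of (9).

Now put $\tilde q=q+gn$ and $\tilde u=u+van/(1-v^2)$. Completing squares in (20) gives, at $t=s/\kappa^2$,

$$
F\ge\frac12\int\left(|\phi_x-iva\phi|^2-gn^2\right)+\frac14\sum_\pm\int(1\mp va)(\tilde q\pm\tilde u)^2-o(\kappa^3). \tag{26}
$$

Here we used $\int_{|a|<1}n^2=o(\kappa^3)$, which follows from the convergence just proved and from $n\le C\kappa^2$. The same two facts show that $\kappa^{-3}\int gn^2\to g^{-1}\sum_\pm\int|A_\pm|^4$.

At these times $\tau\to0$, so by (25) the pulses still have their initial weak limits. Weak lower semicontinuity near the four points $x=\pm vt,\pm t$ gives

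$$
\liminf\frac F{\kappa^3}\ge\frac1{2g}\sum_\pm\int\left(|\partial_YA_\pm|^2-|A_\pm|^4\right)dY+2(1-v)R^2\int\operatorname{sech}^4(vX)\,dX .
$$

The energy of $A_\pm$ is conserved, so the right side is independent of $s$. By (18) and (19), it equals $\lim F(t_0)/\kappa^3$, and then (21) forces equality. The squared terms in (26) thus converge strongly near the four points and vanish in the limit elsewhere. This proves the second part of (9).

It also shows that the norm on the right of (23), with $t_1=s/\kappa^2$, is $o(\kappa^{3/2})$ for each fixed value of $\kappa^2t\in(0,s]$. Dominated convergence improves (24) to

$$
\|\phi(t_1)\|_{L^2(|x|\ge\sigma t_1)}=o(\kappa^{3/2}),\qquad t_1=s/\kappa^2 . \tag{27}
$$

For $|c|\le1$, the profile $c\operatorname{sech}Y$ contains one soliton of inverse width $2|c|-1$ if $|c|>1/2$, and none otherwise [14]. The transmitted fragment therefore contains a dark-bright soliton when $T>1/4$, with inverse width $(2\sqrt T-1)\kappa$. The same holds for the reflected fragment with $R$ in place of $T$. This agrees with the rule for bright solitons in Ref. [7].

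### B. Absence of bright atoms in the pulses

The source $|B|^2$ in (25) could alter the pulse on the longer time scale $\kappa^{-3}$. We exclude this with a conservation law derived from Manakov's Lax pair [15]. The use of such densities to control weak norms is in the spirit of Killip and Vişan [16].

For $x>b$ and real $\lambda$, Eq. (1) is the compatibility condition of

$$
\begin{aligned}
\partial_xf_0&=2i\lambda f_0+\psi f_1+\phi f_2, &\partial_tf_0&=-\lambda\partial_xf_0+\tfrac i2\left[\psi_xf_1+\phi_xf_2+(1-q)f_0\right],\\
\partial_xf_1&=\psi^*f_0, &\partial_tf_1&=\tfrac i2\left(\psi^*\partial_xf_0-\psi_x^*f_0\right),\\
\partial_xf_2&=\phi^*f_0, &\partial_tf_2&=\tfrac i2\left(\phi^*\partial_xf_0-\phi_x^*f_0\right).
\end{aligned}
$$

Take $\lambda=\sqrt{1-\gamma^2}$ with $\gamma=K\kappa$, where $K$ is a large constant. The ratios $y=\psi f_1/f_0=-i\lambda-\gamma+w$ and $m=f_2/f_0$ obey

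$$
w_x=2\gamma w-w^2+\rho+(Z-\phi m)y,\qquad m_x=(\gamma-i\lambda-w-\phi m)m+\phi^* . \tag{28}
$$

On $x\ge\sigma t$, the functions $\rho$, $Z$ and $\phi$ are $O(\kappa^{3/2})$ in $L^2$. When (28) is integrated from $+\infty$, they contribute at most $C\gamma^{-1/2}\kappa^{3/2}=CK^{-3/2}\gamma$ pointwise. For large $K$, the integral equations are thus a contraction on $|w|,|m|\le\gamma/4$. The coefficient of $m$ has real part at least $\gamma/2$, so

$$
\|m\|_{L^2(x\ge\sigma t)}\le2\gamma^{-1}\|\phi\|_{L^2(x\ge\sigma t)}. \tag{29}
$$

The corresponding vector $(f_0,f_1,f_2)$ decays at $+\infty$. The form $|f_0|^2-|f_1|^2-|f_2|^2$ is independent of $x$, so it vanishes on every decaying solution. This has two consequences. First, $|\psi|^2/y=y^*/(1-|m|^2)$. Second, decaying solutions form a single line, because a null vector with $f_0=0$ is zero. The time equations have bounded coefficients and preserve decay, so we may normalize our vector to solve them as well.

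For $\Phi=\arg(f_0f_1)$, the Lax equations give $\Phi_x=2\lambda+I$ and $\Phi_t+\lambda\Phi_x=1+J$, where

$$
I=\operatorname{Im}(\phi m)-\frac{|m|^2\operatorname{Im}y}{1-|m|^2},\qquad
J=\frac12\operatorname{Re}\left[\phi_xm+\frac{y^*\phi m-|m|^2Zy}{1-|m|^2}\right]-\frac n2 .
$$

Hence $(\partial_t+\lambda\partial_x)I=J_x$. The second term of $I$, including its sign, equals $(1+o(1))|m|^2$. By (24) and (29), both $J$ and $\phi m$ are $O(\kappa^2)$ in $L^1(x\ge\sigma t)$.

Fix $s$ and $\tau_*$, and let $t_1=s/\kappa^2\le t\le t_0+\tau_*/\kappa^3$. Integrate $I$ against

$$
\eta\!\left(3+\frac{8(x-\lambda t)}{(1-v)t_1}\right).
$$

For small $\kappa$, this weight is supported in $x\ge\sigma t$ and equals one on any fixed range $|X|\le X_0$. The integral is $o(\kappa)$ at $t_1$, by (27) and (29), and it changes at a rate of at most $C\kappa^2/t_1$. For $\mathcal M=e^{ix}m/\kappa$ and each $\tau\in(0,\tau_*]$, it follows that

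$$
\limsup_{\kappa\to0}\int_{-X_0}^{X_0}|\mathcal M|^2dX\le C\tau_*/s .
$$

The constant is independent of $s$, which is arbitrary, so $\mathcal M\to0$ in $L^2_{\rm loc}$. The second equation of (28) reads $B^*=\mathcal M_X+O(1)\mathcal M$. Therefore

$$
B\to0\quad\text{in }H^{-1}_{\rm loc}\quad\text{for every }\tau>0. \tag{30}
$$

### C. Dark solitons

To take the limit in (25) we need compactness, which we obtain from Kato's smoothing argument [17]. In the frame $x-t$, the flux of $p-n$ is, apart from the term in $\Gamma$,

$$
\Pi-j-p+n=(\tfrac32+\rho)z^2+|\phi_x-i\phi|^2+\tfrac12(q-u)^2+nu+\rho u^2 .
$$

Integrate this conservation law against a smooth step $\Theta(X)$ that rises from 0 to 1, with $\Theta'\ge0$ compactly supported. By (21) and (24), the endpoint terms and the term in $\Gamma$ are $O(\kappa^3)$. After rescaling,

$$
\int_0^{\tau_*}\!\!\int\Theta'\left[\frac{(3+2\rho)\hat\rho_X^2}{8(1+\rho)^2}+|B_X|^2+\frac{(\hat\rho-\hat u+\kappa^2|B|^2)^2}{2\kappa^2}+\hat u|B|^2+\hat\rho\hat u^2\right]dX\,d\tau\le C(\tau_*,\Theta).
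$$

At each time, the last two terms contribute at most

$$
C\sup|\Theta'B|+C\sup|\Theta'\hat\rho|\le C\left(1+\|\sqrt{\Theta'}B_X\|+\|\sqrt{\Theta'}\hat\rho_X\|\right),
$$

and can be absorbed by the first two. Thus $\hat\rho$ and $B$ are bounded in $L^2_\tau H^1_{\rm loc}$, while $\hat\rho-\hat u$ and $\hat z=\kappa\hat\rho_X/[2(1+\rho)]$ tend to zero in $L^2_\tau L^2_{\rm loc}$. Interpolation with (30) shows that $B\to0$ in the same space.

By (25), a subsequence of $\hat\rho+\hat u$ converges in $C([0,\tau_*];H^{-1}_{\rm loc})$ to a limit $2Q$. Interpolating again, $\hat\rho$ and $\hat u$ both converge to $Q$ in $L^2_\tau L^2_{\rm loc}$. Equation (25) becomes

$$
2Q_\tau+\partial_X\left(\tfrac32Q^2-\tfrac14Q_{XX}\right)=0 .
$$

So $Q$ is a weak solution of (10) in $L^\infty([0,\tau_*];L^2(\mathbb R))$. By Zhou's theorem [18], weak solutions of the KdV equation in this class are determined by their initial data. This proves (c).

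The solitons can now be read off by inverse scattering. For smooth, rapidly decaying data, each eigenvalue $-\varkappa^2<0$ of $-\partial_X^2+2Q(X,0)$ gives a soliton $-\varkappa^2\operatorname{sech}^2[\varkappa(X+\varkappa^2\tau/2-X_\varkappa)]$. As $\tau\to\infty$, the solution approaches their sum uniformly on $X\le-c\tau$, for any $c>0$ [19].

For the backward pulse the potential is nonnegative, and no soliton forms. For the forward pulse it is the Pöschl-Teller well $-2R\operatorname{sech}^2(vX)$. This gives $M=\lceil\nu\rceil$ dark solitons, with inverse widths

$$
\boxed{\;\kappa_k=\kappa v(\nu-k),\qquad k=0,\dots,M-1,\qquad \nu=\frac12\left(\sqrt{1+\frac{8R}{v^2}}-1\right).\;} \tag{31}
$$

Their depths are $\kappa_k^2$ and their velocities are $1-\kappa_k^2/2$. Any nonzero reflection thus creates a dark soliton beyond the barrier. A second one appears when $R>v^2$, and the $M$th appears when $R>\frac12M(M-1)v^2$.

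Each soliton lacks $2\kappa_k$ atoms. With $\epsilon=M-\nu\in[0,1)$, their total relative to $N_D$ is, to leading order,

$$
\frac1{N_D}\sum_k2\kappa_k=vR+\tfrac12v^3\epsilon(1-\epsilon).
$$

The excess $vR$ in (11) is therefore carried by dark solitons, up to a dispersive remainder of at most $v^3/8$. If this remainder is discarded as sound, in the manner of Ref. [3], then $\frac12v^3\epsilon(1-\epsilon)$ should be added to $T_D$.

## VI. Conclusion

We have shown that a shallow dark-bright soliton has a wave regime of scattering, in which the outgoing state is fixed by the velocity and the two single particle amplitudes. The bright atoms divide as in linear quantum mechanics, and each fragment takes its share of the density dip. The imbalance of bright density across the barrier also launches a compression backwards and a rarefaction forwards. The rarefaction raises the dark transmission to $T+vR$ and turns into the soliton train (31).

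The coefficients are controlled for all later times. The profiles are established on the time scales $\kappa^{-2}$ and $\kappa^{-3}$ on which the solitons form, and we have not proved that they persist forever at fixed $\kappa$. The simulations of Ref. [3] used $\sin\alpha=0.5$, which is outside the shallow limit, so the comparison with them is qualitative. For shallow solitons, the relation $T_D-T_B=vR_B$ and the thresholds for the number of dark solitons contain no adjustable parameter and can be tested directly.
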